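\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Sem}{\mathbb{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Pw}{\Phi_{\mathrm w}}
\newcommand{\Pa}{\Phi_{\mathrm a}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dz}{\,\eta(\mathrm{d}z)}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{var}}}
\newcommand{\emn}[1]{\lceil #1\rceil}
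\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Sharp Stochastic Fubini Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choulli and Schweizer extended the stochastic Fubini theorem from a fixed mixing measure to a predictable kernel $\varphi$. They assume that the parameter space is compact and metric and that the total variation of $\varphi$ is integrable for the semimartingale $S$. We remove both assumptions: the theorem holds on any measurable space, for all bounded measurable test functions, as soon as each process $\varphi(D)$ is $S$-integrable. For kernels with $S$-integrable variation, we determine when the stochastic integral of $\varphi$ takes its values in the space of measures. For Volterra kernels, this happens if and only if the Volterra process is a semimartingale, as conjectured by Choulli and Schweizer. We also obtain a necessary and sufficient condition for the classic stochastic Fubini theorem with a general semimartingale integrator. In an example, the two iterated integrals both converge absolutely and differ by Brownian local time.
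\end{abstract}

\noindent{\bf MSC 2020 Classification Numbers:} 60H05, 28B05, 60G48, 60G57

\section{Introduction}

Let $S$ be a semimartingale, $\eta$ a measure on a parameter space $\cZ$ and $(\psi^z)_{z\in\cZ}$ a family of predictable processes. A stochastic Fubini theorem gives conditions for the identity
\begin{equation}\label{classic}
\int_0^t\Big(\int_D\psi^z_s\dz\Big)\dd S_s=\int_D\Big(\int_0^t\psi^z_s\dd S_s\Big)\dz,
\end{equation}
where $D\subseteq\cZ$ is measurable. Sufficient conditions can be found in Bichteler/Lin \cite{BL}, Lebedev \cite{Leb} and Protter \cite[Theorem IV.65]{Pro}. For continuous $S$, particularly weak ones are due to Veraar \cite{Ver}.

Motivated by Volterra processes, Choulli/Schweizer \cite{CS} replace $\psi^z_s\dz$ by a predictable signed kernel $\varphi_s(\mathrm dz)$ which need not be dominated by a fixed measure; see also the note of Hille \cite{Hil}. They construct a stochastic integral $\varphi\bullet S$ which acts on test functions $g$ and satisfies
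\begin{equation}\label{weak}
\int_{\cZ}g(z)\,(\varphi\bullet S_t)(\mathrm dz)=\int_0^t\Big(\int_{\cZ}g(z)\,\varphi_s(\mathrm dz)\Big)\dd S_s .
\end{equation}
Their main results \cite[Theorems 4.3 and 4.4]{CS} require that $\cZ$ is compact and metric, that $g$ is bounded and of Baire class 1, and that the variation norm $\tv{\varphi}$ is $S$-integrable. The integral $\varphi\bullet S$ need not be measure-valued, and it is shown to be so only for elementary kernels and under the assumptions of Protter's theorem. Yet this property is the hypothesis of their semimartingale criterion for Volterra processes. They conjecture that it is also necessary there \cite[Remark 7.1]{CS}, and they ask whether their approach can give \eqref{classic} under weaker assumptions than the known ones \cite[Remark 6.2]{CS}.

We look for conditions which are both necessary and sufficient. Our first main result, Theorem \ref{thm:weak}, proves \eqref{weak} on an arbitrary measurable space and for all bounded measurable $g$. Its only assumption is that $\varphi(D)$ is $S$-integrable for each set $D$, without which \eqref{weak} cannot be written down. The integral $\varphi\bullet S$ is then a countably additive measure with values in the space of semimartingales, and one equivalent change of probability makes all its values square-integrable. Our second main result concerns kernels with $S$-integrable variation on a standard Borel space. Theorem \ref{thm:path} shows that $\varphi\bullet S$ is a measure-valued process, so that the left-hand side of \eqref{weak} is a pathwise Lebesgue integral, if and only if its terminal value has finite variation. Theorem \ref{thm:solid} identifies the weakest condition on the size of $\varphi$ which guarantees this.

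We give two applications. Theorem \ref{thm:volterra} proves the conjecture on Volterra processes $X_t=\int_0^t\Psi_{t,s}\dd S_s$, with no domination assumption and for every semimartingale $S$. For deterministic kernels and integrators with independent increments, the semimartingale property of $X$ had been characterised by Basse/Pedersen \cite{BP} and Basse-O'Connor/Rosi\'nski \cite{BR}, by methods which rely on infinite divisibility. Theorem \ref{thm:classic} determines exactly when \eqref{classic} holds. To state it in the simplest case, let $S$ be continuous and real-valued, and let $\int_\cZ|\psi^z|\dz$ be $S$-integrable. Then \eqref{classic} holds for all $D$ and $t\le T$ if and only if its right-hand side converges absolutely for $t=T$ and
\begin{equation}\label{introW}
\int_\cZ\min\Big(\lambda,\frac1\lambda\int_0^T|\psi^z_s|^2\dd[S]_s\Big)\dz\longrightarrow0\quad\text{in probability as }\lambda\to\infty .
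\end{equation}
Veraar asks that $(\int_0^T|\psi^z_s|^2\dd[S]_s)^{1/2}$ be $\eta$-integrable, which is strictly stronger. Our theorem also covers multidimensional $S$ with jumps.

Several ideas come from earlier work. The change of probability rests on the theorem of Talagrand \cite{Tal} and Kalton/Peck/Roberts \cite{KPR} that $L^0$-valued measures are bounded, and on the factorisation theorem of Maurey \cite{Mau}. Viewing \eqref{classic} as a statement about $L^1(\eta)$-valued stochastic integrals is the approach of van Neerven/Veraar \cite{NV}. Condition \eqref{introW} is modelled on the criterion of Az\'ema/Gundy/Yor \cite{AGY} for uniform integrability of continuous martingales.

Section 2 fixes the setting, and Section 3 constructs the integral. Section 4 proves the Fubini theorems for kernels. Volterra processes are treated in Section 5 and the classic case in Section 6. The examples in Section 7 show that the remaining hypotheses cannot be omitted.

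\section{Preliminaries}

This section introduces our notation and recalls the tools we need.

\subsection{Notations}

We work on a probability space $(\Omega,\cF,P)$ with a filtration $(\cF_t)_{0\le t\le T}$ satisfying the usual conditions. The horizon $T$ is finite; for processes on $[0,\infty)$, one applies the results for each $T$. We write $\cP$ for the predictable $\sigma$-field on $\bar\Omega:=\Omega\times(0,T]$ and $\cU$ for the set of real predictable processes $h$ with $|h|\le1$. We put $X^*_t:=\sup_{s\le t}|X_s|$ and denote by $\Var(X)$ the variation of $X$ on $[0,T]$. All semimartingales are RCLL and null at $0$.

We shall use Khintchine's inequality in the following standard form.

\begin{lemma}\label{lem:kh}
For finitely many real random variables $\xi_{ij}$ and $a>0$,
\[
P\Big[\sum_i\Big(\sum_j\xi_{ij}^2\Big)^{1/2}>4a\Big]\le16\max_{\varepsilon_j=\pm1}P\Big[\sum_i\Big|\sum_j\varepsilon_j\xi_{ij}\Big|>a\Big].
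\]
\end{lemma}

\begin{proof}
Fix $\omega$, and call the sums on the left and the right $\sigma$ and $F$. For independent symmetric signs, $F$ has mean at least $\sigma/2$ and second moment at most $\sigma^2$. By the Paley--Zygmund inequality, $F\ge\sigma/4$ with probability at least $1/16$. Now integrate over $\omega$.
\end{proof}

\subsection{Semimartingales and stochastic integrals}

Throughout, $S$ is an $\R^d$-valued semimartingale. We denote by $L(S)$ the space of $\R^d$-valued predictable $H$ for which the vector stochastic integral $H\cdot S$ exists. The space $\Sem$ of real semimartingales carries the \'Emery topology, which is defined by the first of the functionals
\[
\emn{X}:=\sup_{h\in\cU}E\big[1\wedge|h\cdot X_T|\big],\qquad \|X\|_{p,Q}:=\sup_{h\in\cU}\|h\cdot X_T\|_{L^p(Q)} .
\]
Here $p\in\{1,2\}$ and $Q\sim P$. The following facts are standard; see \'Emery \cite{Eme}, M\'emin \cite{Mem}, Shiryaev/Cherny \cite{SC} and Dellacherie/Meyer \cite[Chapter VII]{DM}.

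\begin{itemize}
\item[(F1)] $\Sem$ is a complete metrisable topological vector space, and it is the same for all $Q\sim P$. If $X^n\to0$ in $\Sem$, then $(X^n)^*_T\to0$ and $[X^n]_T\to0$ in probability. Martingales whose terminal values converge in $L^1$ converge in $\Sem$. For $X\in\Sem$, the set $\{(h\cdot X)_T^*:h\in\cU\}$ is bounded in probability.
\item[(F2)] If predictable $H^n$ converge pointwise to $H$ and $|H^{n,i}|\le k^i\in L(S^i)$ for $i=1,\dots,d$, then $H^n,H\in L(S)$ and $H^n\cdot S\to H\cdot S$ in $\Sem$.
\item[(F3)] For $H\in L(S)$ and real predictable $k$, we have $k\in L(H\cdot S)$ if and only if $kH\in L(S)$. If $\tilde S^i=k^i\cdot S^i$ for each $i$, then a predictable $H$ is in $L(\tilde S)$ if and only if $(H^ik^i)_i\in L(S)$. In both cases, the two integrals agree.
\item[(F4)] Given a finite random variable $\xi$, there is $Q\sim P$ with bounded density such that $\xi\in L^1(Q)$ and $S\in\mathcal H^2(Q)$. The latter means that $S$ is the sum of a square-integrable $Q$-martingale and a predictable process whose variation is in $L^2(Q)$.
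\item[(F5)] Let $S$ be special with canonical decomposition $S=M+A$, and let $H\in L(S)$ satisfy $E[H\cdot S]_T<\infty$. Then $H\in L(M)\cap L(A)$, the integral $H\cdot A$ is a Stieltjes integral, and $H\cdot M$ is a martingale with $E[H\cdot M]_T\le E[H\cdot S]_T$.
\end{itemize}

Convergence for $\|\cdot\|_{p,Q}$ implies convergence in $\Sem$. Conversely, the inequality $E_Q|\xi|\le\delta+\|\xi\|_{L^2(Q)}Q[|\xi|>\delta]^{1/2}$ shows that
\begin{equation}\label{UI}
X^n\to0\text{ in }\Sem\ \text{ and }\ \sup_n\|X^n\|_{2,Q}<\infty\quad\text{imply}\quad\|X^n\|_{1,Q}\to0 .
\end{equation}
The next lemma is essentially known, but we include a proof.

\begin{lemma}\label{lem:closed}
Let $H^n\in L(S)$ converge pointwise to an $\R^d$-valued process $H$.

1) If $H^n\cdot S\to X$ in $\Sem$, then $H\in L(S)$ and $H\cdot S=X$.

2) If $\emn{cH^n\cdot S}\le\beta(c)$ for all $n$ and $c>0$, where $\beta(c)\to0$ as $c\to0$, then $H\in L(S)$ and $\emn{cH\cdot S}\le\beta(c)$ for all $c>0$.
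\end{lemma}

\begin{proof}
1) Put $k:=(1+\sup_n|H^n|)^{-1}>0$. By (F2), $k\cdot X=\lim_n(kH^n)\cdot S=(kH)\cdot S$. Now integrate $1/k$ and use (F3).

2) Put $C_k:=\{\sup_n|H^n|\le k\}$ and $X^k:=(HI_{C_k})\cdot S$. By (F2), $X^k$ is the limit of $I_{C_k}\cdot(H^n\cdot S)$, so that $\emn{cX^k}\le\beta(c)$. In view of 1), it is enough to show that $(X^k)$ is Cauchy in $\Sem$. If not, there are $\delta>0$, integers $k_1<k_2<\cdots$ and $h_j\in\cU$ vanishing outside $C_{k_{2j}}\setminus C_{k_{2j-1}}$ such that $\xi_j:=h_j\cdot X_T^{k_{2j}}$ satisfies $E[1\wedge|\xi_j|]>\delta$. The $h_j$ have disjoint supports. Hence the variables
\[
\sum_{j\le\ell}\varepsilon_j\xi_j=\Big(\sum_{j\le\ell}\varepsilon_jh_j\Big)\cdot X_T^{k_{2\ell}}
\]
are bounded in probability, uniformly in $\ell$ and the signs. Lemma \ref{lem:kh} gives $\sum_j\xi_j^2<\infty$ a.s., which is a contradiction.
\end{proof}

\subsection{Measure-valued processes}

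Let $(\cZ,\cB)$ be a measurable space, $b\cB$ the space of bounded measurable functions with the sup-norm, and $\MM$ the space of finite signed measures with the variation norm $\tv{\cdot}$. A \emph{predictable kernel} is a map $\varphi:\bar\Omega\to\MM^d$ such that $\varphi(D)$ is predictable for each $D\in\cB$. Then $\varphi(g):=\int g\dd\varphi$ is predictable for each $g\in b\cB$.

\begin{definition}
A predictable kernel $\varphi$ is \emph{weakly integrable}, written $\varphi\in\Pw$, if $\varphi(D)\in L(S)$ for every $D\in\cB$. It is \emph{absolutely integrable}, written $\varphi\in\Pa$, if there are $k^i\in L(S^i)$ with $\tv{\varphi^i}\le k^i$ for $i=1,\dots,d$.
\end{definition}

The class $\Phi$ of \cite[Definition 4.1]{CS} is contained in $\Pa$, and $\Pa\subseteq\Pw$ by (F2). The last inclusion is strict in general; see Section \ref{ex:weak}.

If $\varphi\in\Pa$, we can take $k^i\ge1$ and replace $S^i$ by $(dk^i)\cdot S^i$ and $\varphi^i$ by $\varphi^i/(dk^i)$, where $d$ is the dimension. By (F3), this does not change the integrals $\varphi(g)\cdot S$. In proofs, we may therefore assume that $\varphi$ is \emph{normalised}, meaning that $\sum_i\tv{\varphi^i}\le1$.

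\section{Stochastic integrals as vector measures}

In this section, we fix $\varphi\in\Pw$ and study the finitely additive set function
\[
\varphi\bullet S:\cB\to\Sem,\qquad(\varphi\bullet S)(D):=\varphi(D)\cdot S .
\]
For brevity, we write $m(D):=\varphi(D)\cdot S$, and $m(g):=\varphi(g)\cdot S$ whenever $\varphi(g)\in L(S)$. The difficulty is that the processes $\varphi(D)$ need not have a common $S$-integrable bound, so that (F2) does not apply directly.

\subsection{Countable additivity}

The first step uses the category argument behind Nikod\'ym's convergence theorem.

\begin{lemma}\label{lem:ca}
The set function $m:\cB\to\Sem$ is countably additive. Moreover, $E_n\downarrow\emptyset$ in $\cB$ implies $\sup_{D\subseteq E_n}\emn{m(D)}\to0$.
\end{lemma}

\begin{proof}
Let $(D_k)$ be disjoint. The predictable sets $C_n:=\{\sum_k|\varphi(D_k)|\le n\}$ increase to $\bar\Omega$. For $J\subseteq\N$, put $F(J):=m(\bigcup_{k\in J}D_k)$ and $F_n(J):=I_{C_n}\cdot F(J)$. By (F2), each $F_n$ is continuous from the compact space $\{0,1\}^\N$ to $\Sem$, and $F_n\to F$ pointwise. By Baire's theorem, $F$ has a point of continuity $J$. With $J_\ell:=J\cap[1,\ell)$, we get
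\[
F([\ell,\infty))=F\big(J_\ell\cup[\ell,\infty)\big)-F(J_\ell)\longrightarrow F(J)-F(J)=0 .
\]
This is countable additivity. If the second assertion fails, there is $\delta>0$ such that every $E_n$ contains a set $D$ with $\emn{m(D)}>\delta$. Then $\emn{m(D\setminus E_{n'})}>\delta$ for large $n'$. Iterating gives infinitely many disjoint sets on which $\emn{m}>\delta$, contradicting countable additivity.
\end{proof}

\subsection{An equivalent change of probability}

We use the following result on scalar $L^0$-valued measures.
\begin{itemize}
\item[(F6)] If $v:\cB\to L^0(P)$ is countably additive, there is $Q\sim P$ such that $\sup_{D\in\cB}E_Q[v(D)^2]<\infty$.
\end{itemize}
Indeed, the range of $v$ is bounded by Talagrand \cite{Tal} and Kalton/Peck/Roberts \cite{KPR}, and so is its convex hull by Maurey/Pisier \cite{MP}. Thus $v$ defines a continuous operator from $b\cB$ to $L^0(P)$. By Maurey \cite{Mau}, such an operator is the product of a fixed random variable and a bounded operator into $L^2(P)$. A vector version of (F6) follows from the usual embedding by stable variables.

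\begin{lemma}\label{lem:vector}
Let $\mathbb B$ be $L^2(\R_+;\R^d)$ or $L^1(\R_+)$, and let $v:\cB\to L^0(P;\mathbb B)$ be countably additive. Then there is $Q\sim P$ with bounded density such that $\sup_DE_Q\|v(D)\|^2<\infty$.
\end{lemma}

\begin{proof}
On an auxiliary space $(\Omega',P')$, integration with respect to a Brownian motion or a symmetric Cauchy process gives a linear map $j:\mathbb B\to L^0(P')$ such that $j(x)$ has the law of $\|x\|\theta$. Here $\theta$ is standard Gaussian or Cauchy. Approximation by finitely valued variables extends $j$ to a continuous linear map from $L^0(P;\mathbb B)$ to $L^0(P\otimes P')$, and $j(\xi)(\omega,\cdot)$ has the law of $\|\xi(\omega)\|\theta$ for almost all $\omega$. By (F6), there is $\rho>0$ on $\Omega\times\Omega'$ with
\[
\sup_D\int\rho\,j(v(D))^2\dd(P\otimes P')<\infty .
\]
Choose $a>0$ with $|\theta|\ge a$ with probability at least $3/4$, and a measurable $r:\Omega\to(0,1]$ with $P'[\rho(\omega,\cdot)\ge r(\omega)]\ge3/4$. The inner integral over $\Omega'$ is then at least $\frac12ra^2\|v(D)\|^2$. So we can take $\mathrm dQ/\mathrm dP=r/E[r]$.
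\end{proof}

\begin{proposition}\label{prop:Q}
There is $Q\sim P$ with bounded density such that $\sup_{D\in\cB}\|m(D)\|_{2,Q}<\infty$.
\end{proposition}

\begin{proof}
1) By (F4), we may assume that $S\in\mathcal H^2(P)$. Put $\Gamma:=\sum_i[S^i]$ and write $[S^i,S^j]=\int c^{ij}\dd\Gamma$ with an optional nonnegative definite matrix $c$. Let $\kappa_r:=\inf\{t:\Gamma_t>r\}$. For $H\in L(S)$, the function
\[
r\mapsto c_{\kappa_r}^{1/2}H_{\kappa_r}I_{\{r<\Gamma_T\}}
\]
is a random element of $L^2(\R_+;\R^d)$. It is linear in $H$ and has norm $[H\cdot S]_T^{1/2}$. For $H=\varphi(D)$, it is therefore countably additive in $D$ by Lemma \ref{lem:ca} and (F1). Lemma \ref{lem:vector} gives $Q_1\sim P$ with bounded density and $\sup_DE_{Q_1}[m(D)]_T<\infty$.

2) Under $Q_1$, $S$ is still special; let $S=M+A$ be its canonical decomposition. By (F5), $\sup_D\|\varphi(D)\cdot M\|_{2,Q_1}<\infty$ and $\varphi(D)\in L(A)$ for all $D$. Write $A=\int a\dd\Gamma'$ with $a$ predictable and $\Gamma'$ increasing and predictable. Then
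\[
\Var(\varphi(D)\cdot A)=\int_0^T|\varphi(D)^\top a|\dd\Gamma'=h\cdot(\varphi(D)\cdot A)_T
\]
for $h:=\sgn(\varphi(D)^\top a)\in\cU$. By Lemma \ref{lem:ca} for $A$ in place of $S$, this tends to $0$ in probability when $D\downarrow\emptyset$. Changing time by the inverse of $\Gamma'$ thus turns $D\mapsto\varphi(D)^\top a$ into a countably additive measure with values in $L^0(Q_1;L^1(\R_+))$. Lemma \ref{lem:vector} gives $Q\sim Q_1$ with bounded density and $\sup_DE_Q[\Var(\varphi(D)\cdot A)^2]<\infty$. As the density is bounded, we also have $\sup_D\|\varphi(D)\cdot M\|_{2,Q}<\infty$. Adding the two bounds proves the result.
\end{proof}

\section{Two sharp stochastic Fubini theorems}

In our first theorem, the outer integral on the left-hand side of \eqref{weak} is taken with respect to a vector measure. In the second, it is taken path by path.

\subsection{The weak Fubini property}

For a simple function $g=\sum_ka_kI_{D_k}$, we put $\int g\dd(\varphi\bullet S):=\sum_ka_k(\varphi\bullet S)(D_k)$.

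\begin{theorem}\label{thm:weak}
Let $S$ be an $\R^d$-valued semimartingale and $\varphi$ a predictable kernel on an arbitrary measurable space $(\cZ,\cB)$. The following are equivalent:
\begin{itemize}
\item[(a)] $\varphi\in\Pw$.
\item[(b)] $\varphi(g)\in L(S)$ for every $g\in b\cB$.
\end{itemize}
If $\cZ$ is a metric space with Borel $\sigma$-field $\cB$, they are also equivalent to
\begin{itemize}
\item[(c)] $\varphi(f)\in L(S)$ for every bounded continuous $f$.
\end{itemize}
Under these conditions, $\varphi\bullet S$ is a countably additive $\Sem$-valued measure. Its integral extends uniquely from simple functions to a linear map $b\cB\to\Sem$ which is continuous along uniformly bounded, pointwise convergent sequences, and
\begin{equation}\label{fub}
\int g\dd(\varphi\bullet S)=\varphi(g)\cdot S\qquad\text{for all }g\in b\cB .
\end{equation}
Moreover, there are $Q\sim P$ with bounded density and $C<\infty$ such that
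\begin{equation}\label{L2}
\|\varphi(g)\cdot S\|_{2,Q}\le C\|g\|_\infty\qquad\text{for all }g\in b\cB .
\end{equation}
\end{theorem}

\begin{proof}
1) Assume (a) and take $Q$ from Proposition \ref{prop:Q}. A simple $g$ with values in $[0,1]$ is a convex combination of indicators of subsets of $\{g\ne0\}$. Hence every simple $g$ satisfies
\begin{equation}\label{convex}
\|m(g)\|_{p,Q}\le2\|g\|_\infty\sup_{D\subseteq\{g\ne0\}}\|m(D)\|_{p,Q},\qquad p=1,2 .
\end{equation}
For $g\in b\cB$, take simple $g_n\to g$ uniformly with $|g_n|\le|g|$. Then $(m(g_n))$ is Cauchy in $\Sem$ by \eqref{convex}, and $\varphi(g_n)\to\varphi(g)$ pointwise. Lemma \ref{lem:closed} gives $\varphi(g)\in L(S)$ and $m(g_n)\to m(g)$. This proves (b). By Fatou's lemma, \eqref{convex} extends to $g$, which gives \eqref{L2}.

2) Let $|g_n|\le1$ and $g_n\to0$ pointwise. For $\delta>0$, the sets $E_n:=\{\sup_{k\ge n}|g_k|>\delta\}$ decrease to $\emptyset$, and
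\[
\|m(g_n)\|_{1,Q}\le C\delta+2\sup_{D\subseteq E_n}\|m(D)\|_{1,Q}.
\]
The supremum tends to $0$ by Lemma \ref{lem:ca} and \eqref{UI}. So $g\mapsto m(g)$ extends the elementary integral and has the required continuity. It is the only such extension, because simple functions are uniformly dense in $b\cB$. This proves \eqref{fub}.

3) Clearly (b) implies (a) and (c). Assume (c). The map $f\mapsto m(f)$ from $C_b(\cZ)$ to $\Sem$ has a closed graph by Lemma \ref{lem:closed}, 1), and is therefore continuous. Thus
\[
\beta(c):=\sup\{\emn{c\,m(f)}:f\in C_b(\cZ),\ |f|\le1\}\longrightarrow0\quad\text{as }c\to0 .
\]
Consider the Borel functions $g:\cZ\to[-1,1]$ with $\varphi(g)\in L(S)$ and $\emn{c\,m(g)}\le\beta(c)$ for all $c>0$. This class contains the continuous ones, and it is closed under pointwise limits by Lemma \ref{lem:closed}, 2). By the Lebesgue--Hausdorff theorem \cite[Section 11]{Kec}, it contains all Borel functions $g:\cZ\to[-1,1]$. This gives (b).
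\end{proof}

\begin{remark}
For $\varphi\in\Phi$ and compact metric $\cZ$, the integral of \cite{CS} is determined by \eqref{fub} and so agrees with ours. Condition (c) says only that the right-hand side of \cite[(4.2)]{CS} exists, so no weaker assumption is possible. We do not use the interpretation in \cite{CS} of $\varphi\bullet S_t(\omega)$ as a charge.
\end{remark}

\subsection{The pathwise Fubini property}

We say that $\varphi\bullet S_t$ \emph{is a random measure} if there is $\mu:\Omega\to\MM$ with $\mu(D)=m(D)_t$ a.s.\ for each $D\in\cB$. We call $\varphi\bullet S$ \emph{measure-valued} if there is $N:\Omega\times[0,T]\to\MM$ such that $N(D)$ and $m(D)$ are indistinguishable for each $D\in\cB$.

For $X\in\Sem$, the process $\Lambda(X):=|X|-\sgn(X_-)\cdot X$ is increasing by the Meyer--Tanaka formula, where $\sgn(0):=-1$. For continuous $X$, it is the local time at $0$. Given a refining sequence $(\pi_n)$ of finite measurable partitions of $\cZ$, we put
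\[
V^n:=\sum_{D\in\pi_n}|m(D)|,\qquad V:=\sup_nV^n,\qquad\Lambda^n:=\sum_{D\in\pi_n}\Lambda(m(D)).
\]

\begin{lemma}\label{lem:max}
For $\varphi\in\Pa$, the following are equivalent: $V_T<\infty$ a.s.; $V^*_T<\infty$ a.s.; the sequence $(\Lambda^n_T)$ is bounded in probability.
\end{lemma}

\begin{proof}
We have $V^n=H^n\cdot S+\Lambda^n$ with $H^n:=\sum_{D\in\pi_n}\sgn(m(D)_-)\varphi(D)$. As $|H^{n,i}|\le k^i$, the variables $(H^n\cdot S)^*_T$ are bounded in probability by (F1). Because $\Lambda^n$ is increasing,
\[
\Lambda_T^n\le V^n_T+(H^n\cdot S)^*_T,\qquad V_T^n\le(V^n)_T^*\le\Lambda^n_T+(H^n\cdot S)_T^* .
\]
So if one of the sequences $(\Lambda^n_T)$, $(V^n_T)$, $((V^n)^*_T)$ is bounded in probability, all three are. The last two increase to $V_T$ and $V^*_T$.
\end{proof}

In the next two theorems, $(\cZ,\cB)$ is a standard Borel space and $(\pi_n)$ generates $\cB$. This covers all compact metric spaces.

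\begin{theorem}\label{thm:path}
For $\varphi\in\Pa$, the following are equivalent:
\begin{itemize}
\item[(a)] $\varphi\bullet S$ is measure-valued.
\item[(b)] $\varphi\bullet S_T$ is a random measure.
\item[(c)] $\sup_n\sum_{D\in\pi_n}|\varphi(D)\cdot S_T|<\infty$ a.s.
\item[(d)] $(\Lambda_T^n)$ is bounded in probability.
\end{itemize}
The $\MM$-valued version $N$ then has $\sup_{t\le T}\tv{N_t}<\infty$ a.s., and for each $g\in b\cB$,
\begin{equation}\label{pathfub}
\int_\cZ g(z)N_t(\mathrm dz)=\int_0^t\Big(\int_\cZ g(z)\varphi_s(\mathrm dz)\Big)\dd S_s\quad\text{for all }t\le T,\ P\text{-a.s.}
\end{equation}
\end{theorem}

\begin{proof}
Clearly (a) implies (b) and (b) implies (c). Lemma \ref{lem:max} shows that (c) and (d) are equivalent and that they imply $V_T^*<\infty$ a.s. We construct $N$ from this bound.

Let $\mathcal A$ be the countable algebra generated by the $\pi_n$. Define $\iota:\cZ\to\{0,1\}^{\mathcal A}$ by $\iota(z):=(I_D(z))_{D\in\mathcal A}$. This map is measurable and injective, so it maps $\cB$ to Borel sets by the Lusin--Souslin theorem \cite[Section 15]{Kec}. Preimages of clopen sets are in $\mathcal A$. Outside one null set and for all $t$, the map $F\mapsto m(\iota^{-1}F)_t$ is additive on the clopen sets and has variation $V_t<\infty$. By compactness, it extends to a finite signed Borel measure $\bar N_t$ of norm $V_t$. On the null set, put $\bar N:=0$.

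The Borel sets $F$ for which $\bar N(F)$ and $m(\iota^{-1}F)$ are indistinguishable form a monotone class. Indeed, along a monotone sequence, the first process converges pointwise. The second converges in $\Sem$ by Lemma \ref{lem:ca}, hence a.s.\ uniformly along a subsequence. So this class contains all Borel sets, and $N_t(D):=\bar N_t(\iota D)$ proves (a), with $\tv{N_t}\le V_t$. The same limit argument, now using Theorem \ref{thm:weak}, extends \eqref{pathfub} from simple to bounded $g$.
\end{proof}

The conditions in Theorem \ref{thm:path} take cancellations over time into account. A condition on the size of $\varphi$ alone should survive multiplication by any $h\in\cU$. The next result finds the weakest sufficient condition with that property.

\begin{theorem}\label{thm:solid}
For $\varphi\in\Pa$, the integral $(h\varphi)\bullet S$ is measure-valued for every $h\in\cU$ if and only if
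\begin{equation}\label{sq}
q:=\sup_n\sum_{D\in\pi_n}[\varphi(D)\cdot S]_T^{1/2}<\infty\qquad P\text{-a.s.}
\end{equation}
\end{theorem}

\begin{proof}
1) Assume \eqref{sq}. It is inherited by $h\varphi$, so we may take $h=1$. Normalise $\varphi$, and use (F4) to find $Q$ with $q\in L^1(Q)$ and $S=M+A\in\mathcal H^2(Q)$. We have $[\varphi(D)\cdot M]_T^{1/2}\le[m(D)]_T^{1/2}+\Var(\varphi(D)\cdot A)$ and $\sum_{D\in\pi_n}\Var(\varphi(D)\cdot A)\le\sum_i\Var(A^i)$. Davis' inequality, with its constant $c$, gives
\[
E_Q[V^n_T]\le cE_Q[q]+(c+1)\sum_iE_Q[\Var(A^i)] .
\]
So $V_T<\infty$ a.s., and Theorem \ref{thm:path} applies.

2) Conversely, consider the maps $u_n(h):=(h\cdot m(D)_T)_{D\in\pi_n}$. They are linear and continuous from the Banach space of bounded predictable processes to $L^0(P;\ell^1)$. For each $h$, the sequence $(u_n(h))$ is bounded by assumption. By the Banach--Steinhaus theorem, $\{\|u_n(h)\|_{\ell^1}:n\in\N,\ h\in\cU\}$ is bounded in probability. Take $h=\sum_j\varepsilon_jI_{(t_j,t_{j+1}]}$ for a partition $(t_j)$ of $[0,T]$. Lemma \ref{lem:kh} shows that
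\[
\sum_{D\in\pi_n}\Big(\sum_j\big(m(D)_{t_{j+1}}-m(D)_{t_j}\big)^2\Big)^{1/2}
\]
is bounded in probability, uniformly in $n$ and $(t_j)$. Letting the mesh tend to $0$, we see that the sums in \eqref{sq} are bounded in probability. They increase with $n$, so $q<\infty$ a.s.
\end{proof}

\section{An application to Volterra processes}

Let $\Psi=(\Psi_{t,s})_{0<s\le t\le T}$ be $\R^d$-valued. We assume that $s\mapsto\Psi_{t,s}I_{\{s\le t\}}$ is predictable for each $t$, that the diagonal $(\Psi_{s,s})$ is in $L(S)$, and that each $t\mapsto\Psi_{t,s}(\omega)$ is right-continuous and of finite variation on $[s,T]$. Following \cite[Section 5]{CS}, we define a predictable kernel on $\cZ=[0,T]$ by
\[
\varphi_s([0,t]):=(\Psi_{t,s}-\Psi_{s,s})I_{\{s\le t\}} .
\]
The measure $\varphi_s$ is carried by $(s,T]$. If $\varphi\in\Pw$, then for each $t$,
\begin{equation}\label{volt}
X_t:=\int_0^t\Psi_{t,s}\dd S_s=\int_0^t\Psi_{s,s}\dd S_s+Y_t,\qquad Y_t:=m([0,t])_t=m([0,t])_T .
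\end{equation}

\begin{theorem}\label{thm:volterra}
If $\varphi\in\Pw$, the following are equivalent:
\begin{itemize}
\item[(a)] $X$ has a modification which is a semimartingale.
\item[(b)] $Y$ has a predictable RCLL modification of finite variation.
\item[(c)] $\varphi\bullet S_T$ is a random measure.
\end{itemize}
If $\varphi\in\Pa$, they are also equivalent to
\begin{itemize}
\item[(d)] $\varphi\bullet S$ is measure-valued,
\end{itemize}
and they hold in particular under \eqref{sq}.
\end{theorem}

\begin{proof}
The assertions for $\varphi\in\Pa$ follow from the others by Theorems \ref{thm:path} and \ref{thm:solid}. Under (b), we have $\int_D\mathrm dY=m(D)_T$ a.s.\ for intervals $D=[0,t]$, and hence for all $D$ by Lemma \ref{lem:ca} and Dynkin's lemma. This gives (c). Under (c), the distribution function of the random measure is an adapted RCLL modification of $Y$ of finite variation. This gives (a).

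Now assume (a), so that we can take $Y\in\Sem$. Start with $Q$ from Theorem \ref{thm:weak} and apply (F4) to $Y$ under $Q$. A bounded change of density preserves \eqref{L2}, so we may assume both \eqref{L2} and $\|Y\|_{2,Q}<\infty$. All expectations below are under $Q$.

1) We first split the increments of $Y$. For given $n$, put $t_j:=j2^{-n}T$ and $D_j:=(t_j,t_{j+1}]$ for $0\le j<2^n$, and define
\[
a_j:=m(D_j)_{t_j},\qquad H^n_s:=\sum_jI_{D_j}(s)\varphi_s(D_j),\qquad R^n:=H^n\cdot S .
\]
The variable $a_j$ is $\cF_{t_j}$-measurable. Because $\varphi_s(D_j)=0$ for $s\ge t_{j+1}$, we have
\begin{equation}\label{split}
Y_{t_{j+1}}-Y_{t_j}=a_j+R^n_{t_{j+1}}-R^n_{t_j}.
\end{equation}
For $s\in D_j$, we have $H^n_s=\varphi_s((s,t_{j+1}])$. Hence $H^n\to0$ pointwise.

2) We claim that $\|R^n\|_{2,Q}\le C$ and that, for every bounded random variable $\xi$,
\begin{equation}\label{weakzero}
\sup_{h\in\cU}\big|E[\xi\,(h\cdot R^n_T)]\big|\longrightarrow0 .
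\end{equation}
For signs $\varepsilon_j$, put $g_\varepsilon:=\sum_j\varepsilon_jI_{D_j}$. Then $H^n_s$ is the average over all signs of $g_\varepsilon(s)\varphi_s(g_\varepsilon)$. So $h\cdot R^n_T$ is an average of variables $h'\cdot m(g)_T$ with $|h'|=|h|$ and $|g|\le1$, and the first claim follows from \eqref{L2}.

For the second, define $\gamma_g(B):=E[\xi\,(I_B\cdot m(g)_T)]$ for $B\in\cP$. By (F2), \eqref{UI} and \eqref{L2}, $\gamma_g$ is a finite signed measure with $\int h\dd\gamma_g=E[\xi\,(h\cdot m(g)_T)]$, and $g\mapsto\gamma_g$ is a bounded operator. Its domain $b\cB$ is isometric to a space $C(K)$, and the space of finite signed measures on $\cP$ is weakly sequentially complete. So the operator is weakly compact, and the measures $|\gamma_g|$ with $|g|\le1$ are uniformly countably additive; see Dunford/Schwartz \cite[Theorem VI.7.6 and Section IV.9]{DS}. The predictable sets $C_k:=\{\sum_i\tv{\varphi^i}\le k\}$ increase to $\bar\Omega$. By the averaging formula, the supremum in \eqref{weakzero} is at most
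\[
\|\xi\|_\infty\|I_{C_k}\cdot R^n\|_{1,Q}+\sup_{|g|\le1}|\gamma_g|(\bar\Omega\setminus C_k).
\]
For fixed $k$, the first term tends to $0$ as $n\to\infty$, by (F2) and \eqref{UI}. The second tends to $0$ as $k\to\infty$. This proves \eqref{weakzero}.

3) Next, $Y$ has integrable variation. For $h^n:=\sum_j\sgn(a_j)I_{D_j}\in\cU$, \eqref{split} gives
\[
E\sum_j|a_j|=E[h^n\cdot Y_T-h^n\cdot R^n_T]\le\|Y\|_{2,Q}+C=:C'.
\]
Fix a dyadic partition $(r_i)$ of $[0,T]$ and put $\xi_i:=\sgn(Y_{r_{i+1}}-Y_{r_i})$. For large $n$, \eqref{split} yields
\[
E\sum_i|Y_{r_{i+1}}-Y_{r_i}|\le C'+\sum_iE\big[\xi_i(R^n_{r_{i+1}}-R^n_{r_i})\big].
\]
The last sum tends to $0$ by \eqref{weakzero}. As $Y$ is right-continuous, refining $(r_i)$ gives $E[\Var(Y)]\le C'$.

4) Finally, we show that $Y$ is natural, as in Rao's proof \cite{Rao} of the Doob--Meyer theorem. Let $(\xi_t)$ be an RCLL martingale bounded by $1$. The processes $\xi^n:=\sum_j\xi_{t_j}I_{D_j}\in\cU$ converge pointwise to $\xi_-$. Since $E[\xi_Ta_j]=E[\xi_{t_j}a_j]$, \eqref{split} gives
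\[
E[\xi_T(Y_T-R^n_T)]=E[\xi^n\cdot Y_T]-E[\xi^n\cdot R^n_T].
\]
Let $Y^p$ be the compensator of $Y$. By \eqref{weakzero} and dominated convergence,
\[
E[\xi_TY_T]=E[\xi_-\cdot Y_T]=E[\xi_-\cdot Y^p_T]=E[\xi_TY^p_T].
\]
Thus the martingale $Y-Y^p$ has terminal value $0$, and $Y=Y^p$ is predictable. This proves (b).
\end{proof}

\begin{remark}
1) The assumption \cite[(5.9)]{CS} implies $\varphi\in\Pa$. Under it, \cite[Theorem 5.1]{CS} states that (d) implies (a) and (b). The converse from (a) to (d) is the conjecture in \cite[Remark 7.1]{CS}. Section \ref{ex:weak} shows that (d) cannot be added to the list when $\varphi$ is only in $\Pw$.

2) For deterministic kernels and infinitely divisible random measures, the equivalence of (a) and (b) is due to Basse-O'Connor/Rosi\'nski \cite[Theorem 3.1]{BR}. In that setting, the kernel need not have finite variation.
\end{remark}

\section{The classic case}

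Let $\eta$ be a finite measure on an arbitrary measurable space $(\cZ,\cB)$, let $\psi$ be $\R^d$-valued and $\cP\otimes\cB$-measurable, and put $\varphi_s(\mathrm dz):=\psi^z_s\dz$. Throughout this section, we assume that $\varphi\in\Pa$. In other words,
\[
k^i:=1+\int_\cZ|\psi^{z,i}|\dz\quad\text{is finite and in }L(S^i),\quad i=1,\dots,d .
\]
A $\sigma$-finite $\eta$ is covered by passing to $w\eta$ and $\psi/w$ for an integrable $w>0$. By Stricker/Yor \cite{SY}, stochastic integrals depending on $z$ can be chosen RCLL in $t$ and measurable for the product of the optional $\sigma$-field with $\cB$. We always use such versions.

\begin{definition}
The \emph{classic Fubini property} holds if $\psi^z\in L(S)$ for $\eta$-almost all $z$, if a.s.\ $\int_\cZ|\psi^z\cdot S_t|\dz<\infty$ for all $t\le T$, and if the two sides of \eqref{classic} are indistinguishable for each $D\in\cB$.
\end{definition}

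Fix a decomposition $S=M+A$ such that each $k^i\cdot M^i$ is a local martingale with bounded jumps and each $k^i\cdot A^i$ has finite variation. To obtain one, decompose $k^i\cdot S^i$ and integrate $1/k^i$. For continuous $S$, we take the canonical decomposition. Let $M^c$ be the continuous part of $M$, and $\nu$ the compensator of its jump measure $\mu^M$. For predictable $H$ and $\lambda\ge1$, put
\[
\Theta^\lambda_t(H):=\frac1\lambda\int_0^tH_s^\top\mathrm d\langle M^c\rangle_sH_s+\int_0^t\int_{\R^d}\Big(\frac{|H_s^\top x|^2}{\lambda}\wedge|H_s^\top x|\Big)\nu(\mathrm ds,\mathrm dx).
\]
This process is predictable and increasing, with values in $[0,\infty]$. Our key condition is
\begin{equation}\label{W}
\Sigma_\lambda:=\int_\cZ\big(\lambda\wedge\Theta^\lambda_T(\psi^z)\big)\dz\longrightarrow0\quad\text{in probability as }\lambda\to\infty .
\end{equation}
For continuous real-valued $S$, this is \eqref{introW}.

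Normalising $\varphi$, and transforming $M$ and $A$ in the same way as $S$, does not change $\Theta^\lambda(\psi^z)$. So we assume in all proofs that $\varphi$ is normalised. Every adapted RCLL process $\tilde A$ of finite variation then satisfies
\begin{equation}\label{FV}
\int_\cZ\sum_i\int_0^T|\psi^{z,i}_s|\,|\mathrm d\tilde A^i_s|\dz\le\sum_i\Var(\tilde A^i).
\end{equation}
By the ordinary Fubini theorem, the classic Fubini property therefore holds for $\tilde A$. The next two lemmas deal with martingales.

\begin{lemma}\label{lem:theta}
1) If $E[\Theta^\lambda_T(H)]<\infty$, then $H\in L(M)$ and $H\cdot M=U+U'$ for martingales $U,U'$ with $E[U_T^2]\le\lambda E[\Theta^\lambda_T(H)]$ and $E[\Var(U')]\le2E[\Theta^\lambda_T(H)]$.

2) If $H\in L(M)$ and $K:=H\cdot M$ is a martingale, then
\[
E\big[\lambda\wedge\Theta_T^\lambda(H)\big]\le27\,E\big[|K_T|\wedge(K_T^2/\lambda)\big].
\]
\end{lemma}

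\begin{proof}
1) Separating the jumps with $|H^\top\Delta M|>\lambda$ shows that $(\int_0^TH^\top\mathrm d[M]H)^{1/2}$ is integrable, so $H\in L(M)$. Put $U':=(H^\top x\,I_{\{|H^\top x|>\lambda\}})*(\mu^M-\nu)$. Then
\[
U:=H\cdot M-U'=H\cdot M^c+(H^\top x\,I_{\{|H^\top x|\le\lambda\}})*(\mu^M-\nu),
\]
and both bounds follow from Jacod/Shiryaev \cite[II.1.28 and II.1.33]{JS}.

2) The function $f(x):=(\lambda^2+x^2)^{1/2}-\lambda$ is convex, with $0\le f(x)\le|x|\wedge(x^2/\lambda)$ and $f(\lambda)\ge\lambda/3$. Doob's inequality for the submartingale $f(K)$ gives $\lambda P[K_T^*>\lambda]\le3E[f(K_T)]$. We have $f''\ge1/(12\lambda)$ on $[-2\lambda,2\lambda]$, and so
\[
f(x+y)-f(x)-f'(x)y\ge\frac1{24}\Big(\frac{y^2}\lambda\wedge|y|\Big)\qquad\text{for }|x|\le\lambda .
\]
This follows from Taylor's formula for $|y|\le\lambda$ and then from convexity for $|y|>\lambda$. Apply It\^o's formula to $f(K)$, stop the local martingale $f'(K_-)\cdot K$, and use $E[f(K_\tau)]\le E[f(K_T)]$ for stopping times $\tau\le T$. By monotone convergence,
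\[
E\int_0^TI_{\{|K_{s-}|\le\lambda\}}\dd\Theta_s^\lambda(H)\le24\,E[f(K_T)].
\]
On $\{K^*_T\le\lambda\}$, the integral equals $\Theta^\lambda_T(H)$. Adding the two estimates gives the result.
\end{proof}

The first part of the next lemma is a known $L^1$-version of the classic theorem; compare \cite{BL,Leb}.

\begin{lemma}\label{lem:mart}
Let $\varphi$ be normalised, $Q\sim P$ and $\tilde M$ an $\R^d$-valued local $Q$-martingale.

1) If $\int_\cZ E_Q[(\int_0^T(\psi^z)^\top\mathrm d[\tilde M]\psi^z)^{1/2}]\dz<\infty$, then $\psi^z\cdot\tilde M_T$ is in $L^1(Q\otimes\eta)$ and $\varphi(D)\cdot\tilde M_T=\int_D\psi^z\cdot\tilde M_T\dz$ a.s.\ for each $D$.

2) Let $\tilde M$ be a square-integrable $Q$-martingale. Suppose that an $\cF_T\otimes\cB$-measurable $\zeta\in L^1(Q\otimes\eta)$ satisfies $\varphi(D)\cdot\tilde M_T=\int_D\zeta^z\dz$ a.s.\ for each $D$. Then for $\eta$-almost all $z$, we have $\psi^z\in L(\tilde M)$, and $\psi^z\cdot\tilde M$ is the $Q$-martingale with terminal value $\zeta^z$.
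\end{lemma}

\begin{proof}
1) The identity holds for the bounded integrands $\psi I_{\{|\psi|\le n\}}$ by \cite[Theorem IV.64]{Pro}. As $n\to\infty$, the left-hand sides converge by (F2). The inner integrals on the right converge in $L^1(Q\otimes\eta)$, by Davis' inequality and dominated convergence.

2) The functions $\psi$ and $\zeta$ remain measurable when $\cB$ is replaced by a suitable countably generated sub-$\sigma$-field. Let $(\pi_n)$ be refining finite partitions which generate it, and let $\psi_n,\zeta_n$ be the $\eta$-averages of $\psi,\zeta$ over the cells of $\pi_n$. For almost all $z$, the process $\psi^z_n$ is bounded and $\psi_n^z\cdot\tilde M$ is the martingale with terminal value $\zeta_n^z$. By martingale convergence, $\zeta_n\to\zeta$ in $L^1(Q\otimes\eta)$. Along a subsequence, we thus have $\zeta_n^z\to\zeta^z$ in $L^1(Q)$ for almost all $z$. By (F1), $\psi^z_n\cdot\tilde M$ then converges in $\Sem$ to the martingale with terminal value $\zeta^z$.

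For each $(\omega,s)$, martingale convergence also gives $\psi_n\to\psi$ $\eta$-a.e. By Fubini's theorem, for almost all $z$, the predictable set $B^z$ on which $\psi^z_n$ does not converge to $\psi^z$ satisfies $E_Q\sum_i\int_0^TI_{B^z}\dd[\tilde M^i]=0$. Changing integrands on $B^z$ has no effect on integrals with respect to $\tilde M$. So Lemma \ref{lem:closed}, 1) gives the assertion.
\end{proof}

Condition \eqref{W} alone already gives \eqref{classic}, with a principal value as the outer integral on the right. Put $c_\lambda(x):=(-\lambda)\vee(x\wedge\lambda)$.

\begin{proposition}\label{prop:pv}
Under \eqref{W}, we have $\psi^z\in L(S)$ for $\eta$-almost all $z$, and for each $D\in\cB$,
\[
\varphi(D)\cdot S_T=\lim_{\lambda\to\infty}\int_Dc_\lambda(\psi^z\cdot S_T)\dz\qquad\text{in probability.}
\]
\end{proposition}

\begin{proof}
1) As $\Theta^1\le\lambda\Theta^\lambda$, the set $\{z:\Theta^1_T(\psi^z)=\infty\}$ has measure at most $\Sigma_\lambda/\lambda$ for every $\lambda$, and so it is a.s.\ null. For almost all $z$, the predictable increasing process $\Theta^1(\psi^z)$ is therefore finite, hence locally bounded. Lemma \ref{lem:theta}, 1) gives $\psi^z\in L(M)$, and then $\psi^z\in L(S)$ by \eqref{FV}. Put $K^z:=\psi^z\cdot M$.

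2) We now truncate the integrand. For fixed $\lambda$, define
\[
G^z:=I_{\{\Theta^\lambda(\psi^z)\le\lambda\}},\qquad\Gamma:=\int_\cZ\Theta^\lambda(G^z\psi^z)\dz,\qquad\tilde\psi^z:=I_{\{\Gamma\le1\}}G^z\psi^z .
\]
Then $\Gamma$ is predictable and $\tilde\psi$ is $\cP\otimes\cB$-measurable. An increasing RCLL process $B$ null at $0$ satisfies $\int_0^TI_{\{B\le c\}}\dd B\le c\wedge B_T$. Using this twice gives
\[
\Gamma_T\le\Sigma_\lambda,\qquad\int_\cZ\Theta_T^\lambda(\tilde\psi^z)\dz\le1\wedge\Sigma_\lambda .
\]
By Lemma \ref{lem:theta}, 1) and the finiteness of $\eta$, Lemma \ref{lem:mart}, 1) applies to $\tilde\psi$. With $\tilde K^z:=\tilde\psi^z\cdot M$, we get
\begin{equation}\label{trunc}
\Big(\int_D\tilde\psi^z\dz\Big)\cdot M_T=\int_D\tilde K^z_T\dz .
\end{equation}

3) Write $\tilde K^z=U+U'$ as in Lemma \ref{lem:theta}. Then $|\tilde K^z_T-c_\lambda(\tilde K^z_T)|\le U_T^2/\lambda+|U'_T|$, and this has expectation at most $3E[\Theta^\lambda_T(\tilde\psi^z)]$. On the event $\{\Sigma_\lambda\le1,\ \Theta^\lambda_T(\psi^z)\le\lambda\}$, the paths of $\tilde\psi^z$ and $\psi^z$ agree, so that $\tilde K_T^z=K^z_T$ a.s.\ there. Finally, $\{z:\Theta^\lambda_T(\psi^z)>\lambda\}$ has measure at most $\Sigma_\lambda/\lambda$, and $|c_\lambda|\le\lambda$. Together, these facts give
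\[
E\Big[I_{\{\Sigma_\lambda\le1\}}\int_\cZ|\tilde K^z_T-c_\lambda(K_T^z)|\dz\Big]\le5E[1\wedge\Sigma_\lambda]\longrightarrow0 .
\]
Every sequence $\lambda_n\to\infty$ has a subsequence along which $\Sigma_\lambda\to0$ a.s. Along it, $\int_D\tilde\psi^z\dz\to\varphi(D)$ boundedly outside an evanescent set. By (F2) and \eqref{trunc}, we conclude that $\int_Dc_\lambda(K_T^z)\dz\to\varphi(D)\cdot M_T$ in probability.

4) The difference $c_\lambda(\psi^z\cdot S_T)-c_\lambda(K^z_T)$ tends to $\psi^z\cdot A_T$ and is dominated by $|\psi^z\cdot A_T|$. By \eqref{FV}, its integral over $D$ tends to $\varphi(D)\cdot A_T$ a.s. Adding this to 3) proves the result.
\end{proof}

\begin{theorem}\label{thm:classic}
Let $S$ be an $\R^d$-valued semimartingale and $\varphi=\psi\eta\in\Pa$. The following are equivalent:
\begin{itemize}
\item[(a)] There is an $\cF_T\otimes\cB$-measurable $\xi$ such that $\int_\cZ|\xi^z|\dz<\infty$ a.s.\ and $(\varphi\bullet S_T)(D)=\int_D\xi^z\dz$ a.s.\ for each $D\in\cB$.
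\item[(b)] The classic Fubini property holds.
\item[(c)] Condition \eqref{W} holds, and $\int_\cZ|\psi^z\cdot S_T|\dz<\infty$ a.s.
\end{itemize}
\end{theorem}

\begin{proof}
1) By Proposition \ref{prop:pv} and dominated convergence, (c) implies (a) with $\xi^z=\psi^z\cdot S_T$.

2) Assume (a). Use (F4) to choose $Q$ with $\xi\in L^1(Q\otimes\eta)$ and $S=\tilde M+\tilde A\in\mathcal H^2(Q)$. By \eqref{FV}, the function $\zeta^z:=\xi^z-\psi^z\cdot\tilde A_T$ satisfies the assumptions of Lemma \ref{lem:mart}, 2). Hence for almost all $z$, we have $\psi^z\in L(\tilde M)$ and $\psi^z\cdot\tilde M_\tau=E_Q[\zeta^z\,|\,\cF_\tau]$ for all stopping times $\tau\le T$. By Fubini's theorem, $\int_\cZ|\psi^z\cdot\tilde M_\tau|\dz$ is $Q$-integrable and
\[
\int_D\psi^z\cdot\tilde M_\tau\dz=E_Q[\varphi(D)\cdot\tilde M_T\,|\,\cF_\tau]=\varphi(D)\cdot\tilde M_\tau\quad\text{a.s.}
\]
All the processes involved are optional. The optional section theorem thus gives the classic Fubini property for $\tilde M$. It also holds for $\tilde A$, and (b) follows.

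3) Assume (b). We only have to prove \eqref{W}. By \eqref{FV}, the classic Fubini property also holds for $M$; put $K^z:=\psi^z\cdot M$. Take refining finite partitions $(\pi_n)$ generating a sub-$\sigma$-field of $\cB$ for which $K$ is still jointly measurable. Define $V^n$ and $V$ as in Section 4.2, with $M$ in place of $S$. By martingale convergence, we have a.s.\ $V_t=\int_\cZ|K^z_t|\dz$ for all $t$. So $V_T<\infty$, and Lemma \ref{lem:max} gives $V^*_T<\infty$ a.s. The stopping times
\[
\tau=\tau_c:=\inf\{t:V_t+|M_t|>c\}\wedge T
\]
therefore satisfy $P[\tau_c=T]\to1$ as $c\to\infty$. Let $b$ be a bound for $|\Delta M|$. As $\varphi$ is normalised, $V^n_\tau\le V^n_{\tau-}+b\le c+b$ for all $n$. Thus $K_\tau\in L^1(P\otimes\eta)$, and $M^\tau$ is a bounded martingale. Lemma \ref{lem:mart}, 2) with $Q=P$, $\tilde M=M^\tau$ and $\zeta=K_\tau$ shows that $(K^z)^\tau$ is a true martingale for almost all $z$. By Lemma \ref{lem:theta}, 2) and dominated convergence,
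\[
E[I_{\{\tau=T\}}\Sigma_\lambda]\le27\int_\cZ E\big[|K^z_\tau|\wedge((K^z_\tau)^2/\lambda)\big]\dz\longrightarrow0\quad\text{as }\lambda\to\infty .
\]
Letting $c\to\infty$ gives \eqref{W}.
\end{proof}

\begin{corollary}\label{cor}
Put $\sigma(z):=(\int_0^T(\psi^z)^\top\mathrm d[S]\psi^z)^{1/2}$. If $\varphi\in\Pa$ and $\int_\cZ\sigma\dd\eta<\infty$ a.s., the classic Fubini property holds.
\end{corollary}

\begin{proof}
Choose $Q$ with $\sigma\in L^1(Q\otimes\eta)$ and $S=\tilde M+\tilde A\in\mathcal H^2(Q)$. We have
\[
\Big(\int_0^T(\psi^z)^\top\mathrm d[\tilde M]\psi^z\Big)^{1/2}\le\sigma(z)+\sum_i\int_0^T|\psi^{z,i}|\,|\mathrm d\tilde A^i| .
\]
So Lemma \ref{lem:mart}, 1) and \eqref{FV} give (a) in Theorem \ref{thm:classic}.
\end{proof}

\begin{remark}
1) Corollary \ref{cor} contains \cite[Theorem IV.65]{Pro} by the Cauchy--Schwarz inequality. For predictable integrands, it also contains \cite[Theorem 2.2]{Ver}. Veraar assumes that $S$ is continuous and that $\sigma$ and $\int_0^T|\psi^z|\,|\mathrm dA|$ are a.s.\ $\eta$-integrable. By Minkowski's inequality, this gives $\varphi\in\Pa$ after changing $\psi$ on a negligible set. In the continuous case,
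\[
\Sigma_\lambda=\frac2\lambda\int_0^\lambda x\,\eta(\sigma>x)\dd x ,
\]
so that \eqref{W} already holds if $x\,\eta(\sigma>x)\to0$ a.s.\ as $x\to\infty$.

2) Theorem \ref{thm:classic} answers the question in \cite[Remark 6.2]{CS}. The classic theorem follows from \eqref{weak} exactly when $\varphi\bullet S_T$ is dominated by $\eta$. Section \ref{ex:lt} shows that this can fail even if $\varphi\bullet S$ is measure-valued.
\end{remark}

\section{Illustrative examples}

In this section, $W$ is a Brownian motion for the given filtration, $p_r$ is the density of $W_r$, and $p_r'$ is its derivative in the space variable. For $x\ne0$, the function $r\mapsto|p_r'(x)|$ is the density of the first hitting time of $x$. Hence
\begin{equation}\label{hit}
\int_0^\infty|p'_r(x)|\dd r\le1\qquad\text{for all }x\in\R .
\end{equation}

\subsection{Weak and absolute integrability}\label{ex:weak}

Put $J_k:=(2^{-k},2^{1-k}]$ for $k\ge1$. First take $S=W$, $T=1$ and $\cZ=[0,1]$. Let $(w_k)_{k\ge1}$ be the Walsh basis of $L^2[0,1]$, and set $\varphi_s(\mathrm dz):=2^{k/2}w_k(z)\dd z$ for $s\in J_k$. By Parseval's identity, $\int_0^1\varphi_s(D)^2\dd s$ is the Lebesgue measure of $D$, whereas $\int_0^1\tv{\varphi_s}^2\dd s=\infty$. So $\varphi\in\Pw\setminus\Pa$, and $\varphi\bullet W_1$ is white noise.

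Next take $S_t=t$, $T=3$ and $\cZ=[0,3]$. Choose distinct points $z_{k,j}\in(2,3]$ and independent symmetric $\cF_0$-measurable signs $\varepsilon_{k,j}$, for $1\le j\le4^k$. The random measures $\mu_k:=4^{-k}\sum_j\varepsilon_{k,j}\delta_{z_{k,j}}$ satisfy $\tv{\mu_k}=1$ and $E|\mu_k(D)|\le2^{-k}$. Set
\[
\varphi_s:=2^k\mu_k\ \text{ on }J_k,\qquad\varphi_s:=-\varphi_{s-1}\ \text{ on }(1,2],\qquad\varphi_s:=0\ \text{ on }(2,3].
\]
Then $E\int_0^3|\varphi_s(D)|\dd s\le2$, so that $\varphi\in\Pw$, and $\varphi\bullet S_3=0$. But $\varphi\bullet S_1$ is not a random measure, because its values on the points $z_{k,j}$ are not summable. This kernel is of Volterra type, and it is dominated by any finite measure charging all the $z_{k,j}$. So $\Pa$ cannot be replaced by $\Pw$ in Theorem \ref{thm:path}, in the last part of Theorem \ref{thm:volterra}, or in Theorem \ref{thm:classic}.

\subsection{Two iterated integrals which differ by local time}\label{ex:lt}

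Let $S=W$, let $\eta$ be Lebesgue measure on $\cZ=[0,T]$, and put
\[
\psi^z_s:=p'_{z-s}(W_s)I_{\{s<z\}} .
\]
By \eqref{hit}, $\tv{\varphi}\le1$. For $z>0$, we have $W_z\ne0$ a.s. Hence the paths of $\psi^z$ are a.s.\ bounded, and $p_{z-s}(W_s)\to0$ as $s\uparrow z$. It\^o's formula gives $\psi^z\cdot W_t=-p_z(0)$ for $t\ge z$. Therefore
\[
\int_0^t\Big(\int_0^t\psi^z_s\dd W_s\Big)\dd z=-\sqrt{2t/\pi},
\]
and the outer integral converges absolutely.

For the other order, put $v(r,x):=E|x+W_r|$. Then $\partial_rv=\frac12\partial_x^2v=p_r(x)$, and $\partial_xv(r,x)=\sgn(x)+\int_0^rp'_u(x)\dd u$ for $x\ne0$. It\^o's formula for $v(t-s,W_s)$ yields
\[
|W_t|=\sqrt{2t/\pi}+\int_0^t\big(\sgn(W_s)+\varphi_s([0,t])\big)\dd W_s .
\]
Comparing with Tanaka's formula gives the well-known martingale representation of the local time $L$ of $W$ at $0$, which here reads
\[
\int_0^t\Big(\int_0^t\psi^z_s\dd z\Big)\dd W_s=L_t-\sqrt{2t/\pi}.
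\]
So for $D=[0,t]$, the two sides of \eqref{classic} differ by $L_t$, which is a.s.\ positive for $t>0$. In particular, \eqref{W} cannot be omitted from Theorem \ref{thm:classic}(c). By Theorem \ref{thm:volterra}, $\varphi\bullet W$ is nevertheless measure-valued. Its terminal value is $\mathrm dL_z-p_z(0)\dd z$, and the right-hand side of \eqref{classic} misses the singular part $\mathrm dL$.

\subsection{Beyond the square function condition}

Keep $S$ and $\eta$ as in Section \ref{ex:lt}. The function $f(x):=|x|^{-1}(\log|x|)^{-2}I_{\{0<|x|<1/2\}}$ is integrable, but $f\log^+f$ is not integrable near $0$. Put
\[
\psi^z_s:=(p'_{z-s}*f)(W_s)I_{\{s<z\}},\qquad a_z:=E[f(W_z)]\le\|f\|_{L^1}(2\pi z)^{-1/2}.
\]
By \eqref{hit}, $\tv{\varphi}\le\|f\|_{L^1}$. The martingale $F^z_t:=E[f(W_z)\,|\,\cF_t]$ equals $(p_{z-t}*f)(W_t)$ for $t<z$. It is continuous at $t=z$, because $W_z$ is $\cF_{z-}$-measurable. Hence $F^z=a_z+\psi^z\cdot W$. As $\int_0^TE|\psi^z\cdot W_T|\dd z\le2\int_0^Ta_z\dd z<\infty$, Lemma \ref{lem:theta}, 2) gives \eqref{W}. So the classic Fubini property holds by Theorem \ref{thm:classic}.

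We claim that Veraar's condition fails. Suppose that $\int_0^T[F^z]_T^{1/2}\dd z<\infty$ a.s. Then $t\mapsto\int_0^T[F^z]_t^{1/2}\dd z$ is continuous and null at $0$. Let $\tau>0$ be the minimum of $T$ and the first time it reaches $1$. By Davis' inequality, $\int_0^TE[(F^z)^*_\tau]\dd z<\infty$. For $\lambda\ge a_z$, optional stopping and continuity give
\[
E[F^z_\tau I_{\{F^z_\tau>\lambda\}}]\le E[F^z_\tau I_{\{(F^z)^*_\tau>\lambda\}}]=\lambda P[(F^z)^*_\tau>\lambda].
\]
Dividing by $\lambda$ and integrating yields the classical reverse $L\log L$ inequality $E[F^z_\tau\log^+(F^z_\tau/a_z)]\le E[(F^z)^*_\tau]$. Since $a_z\log^+a_z$ is integrable and $F^z_\tau=f(W_z)$ for $z\le\tau$, we obtain $\int_0^\tau(f\log^+f)(W_z)\dd z<\infty$ a.s. This contradicts the occupation formula, because the local time of $W$ at time $\tau$ is continuous in the space variable and positive at $0$.

\begin{remark}
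In the last example, Fatou's lemma and martingale convergence give $q\ge\int_0^T[F^z]^{1/2}_T\dd z$, so that \eqref{sq} fails. By Theorem \ref{thm:solid}, there is $h\in\cU$ for which $(h\varphi)\bullet W$ is not measure-valued, although $\varphi\bullet W$ is. Thus no condition on the size of the integrand alone can characterise either the pathwise or the classic Fubini property. As $h\psi$ still satisfies \eqref{W}, the second condition in Theorem \ref{thm:classic}(c) cannot be omitted either.
\end{remark}

\end{document}
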